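\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{D\left(#1\,\middle\|\,#2\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of the High Probability Lower Bound for $F_2$ Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Swartworth, Woodruff, and Zhou recently showed that a $(1\pm\eps)$-approximation to the second frequency moment of an insertion-only stream, with failure probability $\delta$, requires $\Omega\left(\frac{1}{\eps^2}\log\frac1\delta\,\log\frac{\eps\sqrt n}{\log(1/\delta)}\right)$ bits of space. Their proof combines the information complexity of a multi-party disjointness problem with the multi-scale direct sum of Braverman and Zamir [STOC 2025].

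We give a short proof from first principles that needs no communication lower bound. We plant a random string in a uniform stream, tossing a fair coin at each possible location. A one-variable inequality then bounds the KL divergence between the uniform and planted executions by the information that the algorithm keeps on the uniform stream, and the theorem follows from a harmonic sum. A small variation of the argument improves the last factor to $\log\frac{\eps^2 n}{\log(1/\delta)}$.
\end{abstract}

\section{Introduction}

A stream of items from $[n]:=\{1,\ldots,n\}$ defines a frequency vector $f$, where $f_i$ counts the occurrences of $i$. Its second frequency moment is $F_2=\|f\|_2^2$. We study the memory needed to estimate $F_2$ in one pass, within a factor of $1\pm\eps$ and with failure probability at most $\delta$. As usual, $0<\eps\le\frac12$ and $0<\delta\le\frac13$.

For streams of length polynomial in $n$, Alon, Matias, and Szegedy~\cite{AMS99} showed that $O\left(\frac1{\eps^2}\log\frac1\delta\log n\right)$ bits suffice. For constant $\delta$, the lower bound stood at $\Omega\left(\frac1{\eps^2}+\log n\right)$~\cite{AMS99,Woo04} for two decades, until Braverman and Zamir~\cite{BZ25} raised it to $\Omega\left(\frac1{\eps^2}\log(\eps^2n)\right)$. Swartworth, Woodruff, and Zhou~\cite{SWZ26} then obtained the dependence on $\delta$.

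Our main contribution is a simpler proof of their theorem:

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
Suppose that $\eps\sqrt n\ge\log\frac1\delta$. If a one-pass algorithm $\mathcal A$ returns a $(1\pm\eps)$-approximation to $F_2$ with probability at least $1-\delta$ on every stream of at most $n$ items from $[n]$, then its space in bits is
\[\Omega\left(\frac1{\eps^2}\log\frac1\delta\cdot\log\frac{2\eps\sqrt n}{\log(1/\delta)}\right).\]
\end{restatable}

This implies Theorem~1 of~\cite{SWZ26}, which assumes correctness on all streams of polynomial length and has no factor $2$ inside the logarithm. The proof uses only textbook properties of entropy and KL divergence, and the inequalities of Markov and Hoeffding.

With one change to the hard distribution, and one appeal to reverse hypercontractivity, the same argument gives a stronger bound when $\delta$ is very small.

\begin{restatable}{theorem}{thmsmall}
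\label{thm:small}
There is an absolute constant $C$ such that, whenever $\eps^2n\ge C\log\frac1\delta$, the space of any algorithm with the guarantee in Theorem~\ref{thm:main} is
\[\Omega\left(\frac1{\eps^2}\log\frac1\delta\cdot\log\frac{\eps^2n}{\log(1/\delta)}\right).\]
\end{restatable}

For example, when $\log\frac1\delta=\eps\sqrt n/2$, the last factor grows from a constant to $\Theta(\log(\eps^2n))$. Theorem~\ref{thm:small} plays no role in the proof of Theorem~\ref{thm:main}.

\section{Background and Technical Overview}

\paragraph{The Approach through Set Disjointness.}
Braverman and Zamir~\cite{BZ25} cut a uniformly random stream into $t$ blocks, one per player, and treat $d\approx\eps^2n/t^2$ consecutive items as a single super-item. A referee can check whether the players share a given super-item by appending many copies of it and estimating $F_2$. Lower bounds for set disjointness then force the algorithm to remember something about the items it read roughly $n/t$ steps ago. These costs add up over the scales $t$, much as in the coin problem~\cite{BGW20}.

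To gain the factor $\log\frac1\delta$, the proof in~\cite{SWZ26} gives the shared super-item to only a constant fraction of the players, an idea of Kamath, Price, and Woodruff~\cite{KPW21}. It imports the information bound of~\cite{KPW21} for a one-bit game, extends it by repetition, transfers it to a product distribution, and takes a direct sum over the universe, with padding and aborts. It then controls collisions, couples sampling with and without replacement, and invokes the multi-scale lemmas of~\cite{BZ25}.

\paragraph{Our Approach: Reversing the Divergence.}
We keep the uniform stream, the super-items, the appended query, and the accounting by age from~\cite{BZ25}, and the partial planting from~\cite{KPW21,SWZ26}. We replace the chain of reductions by a single computation.

Divide the stream into windows of length $s$, and let $Z$ be a random string of length $d\approx\eps^2s^2/n$. Let $P$ be the joint law of $Z$ and the memory states at the window boundaries when the stream is uniform. Let $Q$ be their law when each window independently begins with $Z$ with probability $\frac12$. An $F_2$ algorithm overlooks the planting with probability only $O(\delta)$, so $\KL PQ=\Omega\left(\log\frac1\delta\right)$.

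Putting $P$ first in the divergence has two benefits. The test needs only constant success probability under $P$, so Markov's inequality takes care of all collisions. Moreover, the chain rule for $\KL PQ$ averages over states of the \emph{uniform} execution, which is the same for all scales. The difficulty is that each term of this chain rule points in the opposite direction from a mutual information. The fair coin repairs this: each term has the form $\KL p{\frac{p+q}2}$, which is at most $\frac14\KL qp$.

The tools themselves are not new. The planted stream is a variant of the needle problem (see~\cite{LZ23}), and chain rules along memory states are common in memory-bounded inference, e.g.,~\cite{SVW16}. The quantity $\KL p{\frac{p+q}2}$ is Lin's $K$-divergence~\cite{Lin91}, and we bound it by the standard method for comparing $f$-divergences (see~\cite{SV16}). What we add is the observation that they can take the place of set disjointness.

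\paragraph{Putting it Together: A Harmonic Sum.}
Let $\Phi(s)$ be the average entropy of a memory state given the state $s$ steps earlier. The computation above shows that $\Phi(s)-\Phi(s-d)=\Omega\left(\frac sn\log\frac1\delta\right)$, so $\Phi$ has slope $\Omega\left(\frac1{\eps^2s}\log\frac1\delta\right)$. This holds for $s$ roughly between $\sqrt n/\eps$ and $n/\log\frac1\delta$. Since $\Phi$ never exceeds the space of the algorithm, summing over this range gives the theorem.

\section{Preliminaries}

\subsection{The Streaming Model}

An algorithm with space $S$ has $S$ bits of memory. We give it free access to its random string $R$ and to its position in the stream. Its \emph{state} $M_j$ is the pair consisting of $R$ and the memory contents after $j$ items. Thus $M_j$ is a function of $M_{j-1}$ and the $j$-th item, and $M_j$ determines the estimate returned if the stream ends at time $j$. Since every state contains $R$, we have $0\le H(M_j\mid M_i)\le S$ for all $i$ and $j$.

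\subsection{Information Theory}

We write $\log$ for $\log_2$, and $\KL pq=\sum_vp(v)\log\frac{p(v)}{q(v)}$ for the KL divergence. We use three standard facts~\cite[Chapter~2]{CT06}.
\begin{itemize}
\item \textbf{Chain Rule:} If $P$ and $Q$ are laws of a tuple $(V_1,V_2,\ldots)$, then $\KL PQ=\sum_i\E\,\KL{P_{V_i\mid V_{<i}}}{Q_{V_i\mid V_{<i}}}$, where $V_{<i}$ is drawn from $P$.
\item \textbf{Mutual Information:} $I(Y;V\mid U)=H(V\mid U)-H(V\mid U,Y)=\E\,\KL{P_{V\mid U,Y}}{P_{V\mid U}}$.
\item \textbf{Data Processing:} For every event $\mathcal E$, we have $\KL PQ\ge P(\mathcal E)\log\frac1{Q(\mathcal E)}-1$. This follows by passing to the indicator of $\mathcal E$, whose entropy is at most $1$.
\end{itemize}

\begin{lemma}[Reversing a Divergence]
\label{lem:reverse}
For any distributions $p$ and $q$, we have $\KL p{\frac{p+q}2}\le\frac14\KL qp$.
\end{lemma}
\begin{proof}
We may assume that $q$ vanishes wherever $p$ does, since otherwise the right side is infinite. The function
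\[\psi(x)=\frac14x\ln x+\ln\frac{1+x}2-\frac34(x-1)\]
satisfies $\psi(1)=\psi'(1)=0$ and $\psi''(x)=\frac1{4x}-\frac1{(1+x)^2}\ge0$, so it is non-negative on $[0,\infty)$. The claim is the inequality $\E_{v\sim p}\,\psi\left(q(v)/p(v)\right)\ge0$, in which the linear term averages to zero.
\end{proof}

\section{The Insertion-Only Lower Bound for \texorpdfstring{$F_2$}{F2} Estimation}
\label{sec:main}

\thmmain*

We may assume that $n$ exceeds a large absolute constant, since otherwise the claimed bound is $O(1)$ and at least one bit is needed. Set
\[m=\lfloor n/3\rfloor\ge n/4\qquad\text{and}\qquad L=\max\left\{8,\left\lfloor\log\tfrac1\delta\right\rfloor\right\},\]
so that $\frac12\log\frac1\delta\le L\le8\log\frac1\delta$. By taking the median of a constant number of copies, we may also assume that $\mathcal A$ fails with probability at most $2^{-L}$. Let $S$ be its space.

\subsection{The Hard Distributions}

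Call a pair of integers $(s,d)$ \emph{good} if
\[1\le d\le s\le\frac m{8L}\qquad\text{and}\qquad d\ge\frac{(1000\,\eps s)^2}m.\]
Fix a good pair and an offset $r\in[s]$. Let $t=\lfloor m/s\rfloor\ge8L\ge64$, and let $j_i=m+r+(i-1)s$ for $0\le i\le t$. Then $j_0\ge1$ and $m<j_1<\cdots<j_t\le2m$. For $i\in[t]$, the $i$-th \emph{window} consists of the positions in $(j_{i-1},j_i]$, and its first $d$ positions form the $i$-th \emph{slot}.

\begin{definition}[Uniform and Planted Experiments]
Draw a stream $X\in[n]^{2m}$ and a string $Z\in[n]^d$ uniformly and independently. In the \emph{uniform experiment}, run $\mathcal A$ on $X$. In the \emph{planted experiment}, first overwrite each slot of $X$ by $Z$ independently with probability $\frac12$, and then run $\mathcal A$. Let $P$ and $Q$ be the respective laws of
\[(Z,\,M_{j_0},\,M_{j_1},\ldots,\,M_{j_t},\,M_{2m}).\]
\end{definition}

All entropies and mutual informations below refer to the uniform experiment.

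\subsection{The Information Cost of a Single Scale}

We bound $\KL PQ$ from below using the correctness of $\mathcal A$, and from above by the information that $\mathcal A$ retains about the slots.

\begin{lemma}[Detecting the Planted String]
\label{lem:test}
$\KL PQ\ge L/4$.
\end{lemma}
\begin{proof}
Let $f$ and $z$ be the frequency vectors of the stream and of $Z$, and let $h=\lfloor\sqrt{m/d}\rfloor\ge1$. From $(Z,M_{2m})$ we can compute the algorithm's estimate $\hat a$ of $\|f\|_2^2$. By appending $h$ copies of $Z$, we can also compute its estimate $\hat b$ of $\|f+hz\|_2^2$. The longer stream has $2m+hd\le n$ items, so in either experiment both estimates are accurate except with probability $2\cdot2^{-L}$. Define
\[W=\frac{\hat b}{1-\eps}-\frac{\hat a}{1+\eps}-h^2\|z\|_2^2.\]
Since $\frac{1+\eps}{1-\eps}\le1+4\eps$, $\frac{1-\eps}{1+\eps}\ge1-2\eps$, and $\|f\|_2\le\|f+hz\|_2$, accurate estimates give
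\begin{equation}
\label{eq:sandwich}
2h\langle f,z\rangle\le W\le2h\langle f,z\rangle+6\eps\|f+hz\|_2^2.
\end{equation}
Let $\mathcal E$ be the event that $W<htd/2$.

\paragraph{Step 1: The planted experiment.}
By Hoeffding's inequality, at least $t/4$ slots are overwritten except with probability $e^{-t/8}\le2^{-L}$. In that case $\langle f,z\rangle\ge td/4$. Hence (\ref{eq:sandwich}) gives $Q(\mathcal E)\le3\cdot2^{-L}$.

\paragraph{Step 2: The uniform experiment.}
Two independent uniform items agree with probability $1/n$. Therefore $\E\|f\|_2^2\le4m$, $\E\|z\|_2^2\le2d$, and $\E\langle f,z\rangle\le d$. As $hd\le h^2d\le m$, we get $\E\|f+hz\|_2^2\le8m$, so the right side of (\ref{eq:sandwich}) has mean at most $2hd+48\eps m$. Because the pair is good,
\[htd\ge\frac12\sqrt{\frac md}\cdot\frac m{2s}\cdot d=\frac{m\sqrt{md}}{4s}\ge250\,\eps m.\]
Markov's inequality, applied to the right side of (\ref{eq:sandwich}), now yields
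\[1-P(\mathcal E)\le2\cdot2^{-L}+\frac4t+\frac{96\eps m}{htd}\le\frac1{128}+\frac1{16}+\frac{96}{250}<\frac12.\]
By data processing, the two steps give $\KL PQ\ge\frac12(L-2)-1\ge L/4$.
\end{proof}

\begin{lemma}[From Divergence to Information]
\label{lem:info}
Let $Y_i$ be the contents of the $i$-th slot of $X$. Then
\[\KL PQ\le\frac14\sum_{i=1}^tI(Y_i;M_{j_i}\mid M_{j_{i-1}}).\]
\end{lemma}
\begin{proof}
Suppose that $\mathcal A$ enters window $i$ in state $u$. Let $p_i^u$ be the law of its state at the end of the window if all items in the window are uniform. Let $p_i^{u,y}$ be this law if the slot contains $y$ and the other items are uniform.

Given $Z=y$, the recorded states form a Markov chain in both experiments, since each window uses fresh items and a fresh coin. The two chains have the same law of $M_{j_0}$ and the same transition from $M_{j_t}$ to $M_{2m}$. The transition across window $i$ is $p_i^u$ under $P$, and $\frac12(p_i^u+p_i^{u,y})$ under $Q$. By the chain rule and Lemma~\ref{lem:reverse},
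\begin{equation}
\label{eq:chain}
\KL PQ=\sum_{i=1}^t\E_{u,y}\,\KL{p_i^u}{\frac{p_i^u+p_i^{u,y}}2}\le\frac14\sum_{i=1}^t\E_{u,y}\,\KL{p_i^{u,y}}{p_i^u},
\end{equation}
where $(u,y)$ is distributed as $(M_{j_{i-1}},Z)$ in the \emph{uniform} experiment. In that experiment, each of $Z$ and $Y_i$ is uniform on $[n]^d$ and independent of $M_{j_{i-1}}$. So $(u,y)$ is also distributed as $(M_{j_{i-1}},Y_i)$, and the last expectation equals $I(Y_i;M_{j_i}\mid M_{j_{i-1}})$.
\end{proof}

\subsection{Summing over Scales}

For integers $0\le s\le m$, define
\[\Phi(s)=\frac1m\sum_{j=m+1}^{2m}H(M_j\mid M_{j-s}),\qquad\text{so that}\qquad0\le\Phi(s)\le S.\]

\begin{lemma}[Entropy Growth]
\label{lem:growth}
For every good pair $(s,d)$, we have $\Phi(s)-\Phi(s-d)\ge Ls/m$.
\end{lemma}
\begin{proof}
For $m<j\le2m$, let $Y=(X_{j-s+1},\ldots,X_{j-s+d})$ and $I_j=I(Y;M_j\mid M_{j-s})$. The pair $(M_{j-s},Y)$ determines $M_{j-s+d}$ and is independent of all later items, so
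\[I_j=H(M_j\mid M_{j-s})-H(M_j\mid M_{j-s+d}).\]
Thus $\sum_jI_j=m\left(\Phi(s)-\Phi(s-d)\right)$. For each offset $r\in[s]$, Lemmas~\ref{lem:test} and~\ref{lem:info} give $I_{j_1}+\cdots+I_{j_t}\ge L$. The $s$ offsets use disjoint sets of indices and every $I_j$ is non-negative, so $\sum_jI_j\ge Ls$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=m/(2000\eps)^2$, $s_k=\lfloor N/k\rfloor$, and $d_k=s_k-s_{k+1}$. Consider the integers $k$ with
\[\alpha:=\frac{8LN}m\;\le\;k\;\le\;\beta:=\frac{\sqrt N}2.\]
Each pair $(s_k,d_k)$ is good. Indeed, $k\ge\alpha$ gives $s_k\le m/(8L)$, while $k\le\beta$ gives $N/(4k^2)\ge1$ and hence
\[d_k\ge\frac N{k(k+1)}-1\ge\frac N{4k^2}\ge\frac{s_k^2}{4N}=\frac{(1000\,\eps s_k)^2}m.\]
The bounds of Lemma~\ref{lem:growth} telescope, and $s_k\ge N/(2k)$, so
\begin{equation}
\label{eq:harmonic}
S\ge\sum_{\alpha\le k\le\beta}\left(\Phi(s_k)-\Phi(s_{k+1})\right)\ge\frac{LN}{2m}\sum_{\alpha\le k\le\beta}\frac1k\ge\frac L{2(2000\eps)^2}\ln\frac\beta{\lceil\alpha\rceil}.
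\end{equation}
Finally, let $\rho=2\eps\sqrt n/\log\frac1\delta$, so that $2\le\rho\le\sqrt n$. For large $n$,
\[\frac\beta{2\alpha}=\frac{125\,\eps\sqrt m}{2L}\ge\rho\qquad\text{and}\qquad\beta\ge\frac{\sqrt n}{4000}\ge n^{1/4}\ge\sqrt\rho.\]
Since $\lceil\alpha\rceil\le\max\{2\alpha,1\}$, we have $\beta/\lceil\alpha\rceil\ge\sqrt\rho$, and (\ref{eq:harmonic}) gives $S=\Omega\left(\frac1{\eps^2}\log\frac1\delta\cdot\log\rho\right)$.
\end{proof}

\section{An Improved Bound for Small Failure Probabilities}

We required $t\ge8L$ only to ensure that enough coins come up heads. Tossing one coin per \emph{position}, instead of one per slot, weakens this requirement to $td\ge8L$. In place of Lemma~\ref{lem:reverse}, we then use the reverse hypercontractive inequality of Mossel, Oleszkiewicz, and Sen, with exponents $0$ and $\frac12$ and time $\ln2$.

\begin{lemma}[Special case of Corollary 1.11 of \cite{MOS13}]
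\label{lem:mos}
For $g:[n]^d\to(0,\infty)$, let $Tg(y)=\E\,g(y')$, where $y'$ is obtained from $y$ by resampling each coordinate uniformly and independently with probability $\frac12$. Then, for uniform $y$,
\[\E\log Tg(y)\ge2\log\E\sqrt{g(y)}.\]
\end{lemma}

By continuity this also holds for $g\ge0$ with $\E g=1$. For such $g$, Jensen's inequality under the density $g$ gives $\log\E\sqrt g\ge-\frac12\E[g\log g]$, and so
\begin{equation}
\label{eq:noise}
\E\log\frac1{Tg}\le\E[g\log g].
\end{equation}

\thmsmall*

\begin{proof}
We follow Section~\ref{sec:main} with two changes. In the planted experiment, overwrite the $\ell$-th position of each slot by $Z_\ell$ with probability $\frac12$, independently for all $td$ positions. In the definition of a good pair, replace $s\le m/(8L)$ by the conditions $s\le m/64$ and $td\ge8L$.

\paragraph{Step 1: The test.}
Each overwritten position contributes at least $1$ to $\langle f,z\rangle$. So in the planted experiment, $\langle f,z\rangle\ge td/4$ except with probability $e^{-td/8}\le2^{-L}$. The rest of the proof of Lemma~\ref{lem:test} needs only $t\ge64$, and again $\KL PQ\ge L/4$.

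\paragraph{Step 2: The information bound.}
For states $u,v$ with $p_i^u(v)>0$, let $g(y)=p_i^{u,y}(v)/p_i^u(v)$, which has mean $1$. Given $Z=y$, the planted experiment moves from $u$ to $v$ across window $i$ with probability $p_i^u(v)\,Tg(y)$. Under $P$, the string $Z$ is independent of all the states. Hence the $i$-th term of the chain rule in (\ref{eq:chain}) becomes
\[\E_{u,v}\,\E_y\log\frac1{Tg(y)}\le\E_{u,v}\,\E_y[g(y)\log g(y)]=I(Y_i;M_{j_i}\mid M_{j_{i-1}}),\]
where $(u,v)$ is distributed as $(M_{j_{i-1}},M_{j_i})$ under $P$ and the inequality is (\ref{eq:noise}). Thus Lemmas~\ref{lem:info} and~\ref{lem:growth} hold with the loss of a factor of $4$.

\paragraph{Step 3: The range of scales.}
Keep $N$, $s_k$, and $d_k$, but take $\alpha=64N/m$ and $\beta=\min\{\sqrt N/2,\,m/(64L)\}$. For $\alpha\le k\le\beta$, the pair $(s_k,d_k)$ is good, since $s_k\le m/64$ and
\[\left\lfloor\frac m{s_k}\right\rfloor d_k\ge\frac{mk}{2N}\cdot\frac N{4k^2}=\frac m{8k}\ge8L.\]
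So (\ref{eq:harmonic}) holds up to a factor of $4$. Let $\lambda=\eps^2n/\log\frac1\delta\ge C$. Since $\lceil\alpha\rceil=O(1/\eps^2)$, we have $\beta/\lceil\alpha\rceil=\Omega(\min\{\eps\sqrt n,\lambda\})=\Omega(\sqrt\lambda)$. For $C$ large enough, the logarithm of this ratio is $\Omega(\log\lambda)$, as required.
\end{proof}

\end{document}
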